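\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{keylemma}[lemma]{Keylemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\Aa}{\text{\sl\AA}}
\newcommand{\ZL}{Z^{LMO}}
\newcommand{\chib}{\bar\chi}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The LMO invariant in rank one]{The LMO invariant in rank one and
the Alexander polynomial: a proof by the skein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lieberum's theorem that the LMO invariant of a
$3$-manifold of rank one and its Alexander polynomial determine each
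other. The main step recovers the Alexander polynomial of a
null-homologous link in a rational homology sphere from its \AA rhus
invariant. We deduce this from the skein relation and the identity
$I=I^2$ for the rational augmentation ideal of a group with finite
abelianization.

\bigskip
\noindent Mathematics Subject Classification (2020): 57K16, 57K14, 57K31.
\end{abstract}

\maketitle

\section*{Introduction}

The invariant $\ZL$ of Le, Murakami and Ohtsuki (\cite{LMO}) assigns a
series of trivalent graphs to every closed connected oriented
$3$-manifold~$M$. On integral homology spheres it is a universal finite
type invariant (\cite{Le}). When the rank of $M$, that is, its first
Betti number, is positive, it reduces to classical invariants:
$$
\begin{array}{|l|l|l|}
\hline
\mbox{Manifolds} & \mbox{$\ZL$ is equivalent to} & \mbox{See}\\
\hline\hline
H_1(M)=\Z & \mbox{the Alexander polynomial} & \mbox{\cite{GH}}\\
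\hline
\mbox{rank }1 & \mbox{the Alexander polynomial} & \mbox{\cite{Lie}}\\
\hline
\mbox{rank}\geq2 & \mbox{the Casson--Walker--Lescop invariant} &
\mbox{\cite{HB}}\\
\hline
\end{array}
$$

Our purpose is to simplify the proof of the second line. For $M$ of
rank~$1$, let $d$ be the order of the torsion subgroup of $H_1(M)$. The
Alexander polynomial $\Delta(M)\in\Z[t^{\pm1}]$ is the order of the first
homology of the infinite cyclic cover, taken symmetric in $t$ and
$t^{-1}$ and with value $d$ at $t=1$. Put $\nabla(M)=\Delta(M)/d$.

\begin{theorem}[Lieberum]\label{t:main}
For closed connected oriented $3$-manifolds $M$ of rank~$1$, the
invariants $\ZL(M)$ and $\Delta(M)$ determine each other. In particular,
$\ZL(M)$ determines both $d$ and $\nabla(M)$.
\end{theorem}

The statement in \cite{Lie} is phrased with $\nabla(M)$. To pass from
$\nabla(M)$ to $\ZL(M)$ one must then regard $d$ as known: the manifolds
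$(S^1\times S^2)\#L(d,1)$ all have $\nabla=1$, but by Lemma~\ref{l:formula}
below their LMO invariants differ in degree~$1$.

As in \cite{Lie}, Theorem~\ref{t:main} is derived from a formula involving
the \AA rhus invariant $\Aa$ and the Conway weight system~$W$. From now on
we substitute $t^{1/2}=e^{h/2}$ and write $z=e^{h/2}-e^{-h/2}$.

\begin{theorem}\label{t:links}
Every null-homologous link $L$ in a rational homology $3$-sphere $N$
satisfies
$$W(\Aa(L))=\frac hz\,\nabla(L).$$
\end{theorem}

For $N=S^3$ this follows from the skein relation (\cite{LM1}, \cite{BNG}).
For knots in general $N$ it is Theorem~2 of~\cite{Lie}. Lieberum remarks
that the skein relation persists in $N$ but does not suffice. The obstacle
is that crossing changes preserve the homotopy class of a link
(compare~\cite{KL}). He therefore shows that $W\circ\Aa$ is a function of
the Seifert matrix. This takes a cabling formula with an even associator,
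a computation of the strut part of $\Aa$ for tangles, and an elimination
of diagrams with internal vertices. He then interpolates from the Seifert
matrices realized in~$S^3$. Another route is Kricker's rational form of the
Kontsevich integral (\cite{Kr2}; see \cite{Mou} for rational homology
spheres), which uses equivariant linking matrices and the exact value of
the Kontsevich integral of the Hopf link.

We need none of these tools, because the skein argument can be completed.
The lowest coefficient of the difference of the two sides in
Theorem~\ref{t:links} is a homotopy invariant. Hence it is a function of
the classes in $\pi_1(N)$ of the bands of a Seifert surface. A count of
degrees shows that this function vanishes on a power of the augmentation
ideal, and since $H_1(N;\Q)=0$ it is constant. This is the new step
(Keylemma~\ref{kl}). The passage to Theorem~\ref{t:main} follows the
reduction to wheels of Garoufalidis and Habegger (\cite{GH}). We give it in
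full in order to keep track of~$d$.

Sections~\ref{s:alex}--\ref{s:univ} fix notation and state the standard
results that we quote. The two theorems are proved in
Section~\ref{s:proofs}.

\section{The Alexander polynomial and surgery}\label{s:alex}

Links and surfaces carry orientations. A non-empty link $L$ in a rational
homology sphere $N$ is \emph{null-homologous} if the sum of its components
is zero in $H_1(N;\Z)$. It then bounds a connected surface~$\Sigma$. Choose
curves $c_1,\dots,c_r$ forming a basis of $H_1(\Sigma)$, with positive
push-offs $c_j^+$, and put
$$
V=\bigl(\lk_N(c_i,c_j^+)\bigr),\qquad
\nabla(L)=\det\bigl(t^{-1/2}V-t^{1/2}V^T\bigr).
$$
We use two classical facts (Sections~2.3 and~5.1 of~\cite{Les}, where the
convention differs by the factor $(-1)^r$).
\begin{itemize}
\item[(A1)] $\nabla(L)$ is an isotopy invariant. It is $1$ on the unknot
and $0$ on the other trivial links. If $L_+,L_-,L_0$ agree outside a ball,
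in which they form a positive crossing, a negative crossing and its
smoothing, then $\nabla(L_+)-\nabla(L_-)=z\nabla(L_0)$.
\item[(A2)] If $M$ is the result of $0$-framed surgery on a
null-homologous knot $K\subset N$, then $\nabla(M)=\nabla(K)$.
\end{itemize}

Present $N$ as $S^3_J$, the result of surgery on an integrally framed link
$J$ with linking matrix~$B$. For a curve $c\subset S^3\setminus J$, let
$\ell(c)$ be the vector of its linking numbers with the components of~$J$.
Disjoint curves $c,c'$ satisfy the well-known formula
\begin{equation}\label{e:lk}
\lk_N(c,c')=\lk_{S^3}(c,c')-\ell(c')^TB^{-1}\ell(c).
\end{equation}
Indeed, let $\mu_c$ be the meridian of $c$ and $\mu$ the vector of
meridians of~$J$. Then $c'$ is homologous to
$\lk_{S^3}(c,c')\mu_c+\ell(c')^T\mu$ in the complement of $J\cup c$, and
the surgery imposes the relations $B\mu+\ell(c)\mu_c=0$.

Finally let $M$ have rank~$1$. The linking matrix of a surgery presentation
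of $M$ has as its kernel a direct summand of rank~$1$. Every change of
basis is realized by handle slides and orientation reversals, so we can
arrange that
\begin{equation}\label{e:pres}
M=S^3_{K\cup J},\quad\mbox{with linking matrix }(0)\oplus B
\mbox{ and }|\det B|=d.
\end{equation}
As $\ell(K)=0$, the knot $K$ bounds a surface in $S^3\setminus J$. Thus it
is null-homologous and $0$-framed in $N=S^3_J$, and (A2) applies.

\section{Diagrams and the weight system $W$}\label{s:W}

Let $\A(\Gamma,X)$ be the completed $\Q$-vector space of unitrivalent
diagrams with skeleton the $1$-manifold $\Gamma$ and with legs labeled
by~$X$, modulo the relations AS, IHX and STU (\cite{BN}). Vertices on
$\Gamma$ count as trivalent, and the degree is half the number of all
vertices. We allow \emph{closed} components, which are trivalent graphs
disjoint from~$\Gamma$. A \emph{strut} ${}^x\!\!\frown^{y}$ is a component
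consisting of one edge joining two legs. The \emph{wheel} $\omega_k$ is a
planar $k$-gon with an outward leg at each corner. Products and
exponentials of diagrams with legs refer to disjoint union, and $\#$
denotes connected sum along the skeleton. Averaging over all ways of
placing the legs with a given label on a new skeleton interval is an
isomorphism $\chi$, with inverse~$\sigma$. We write $\chib$ for $\chi$
followed by closing the interval to a circle.

Let $\g=\mathfrak{gl}(1|1)$, with invariant form $\str(ab)$, act on
$\Q^{1|1}$. Consider a diagram $D$ without legs on a non-empty union of
circles. Cut one circle open. The usual contraction of tensors then gives a
scalar endomorphism of $\Q^{1|1}$, and $W(D)$ is $h^{\deg D}$ times this
scalar (\cite{FKV}, \cite{Vai}). The Casimir tensor acts on
$\Q^{1|1}\otimes\Q^{1|1}$ as the graded flip, and $\Q^{1|1}$ has
superdimension~$0$. This gives the rule
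\begin{itemize}
\item[(W)] A chord may be replaced by $h$ times its oriented smoothing. One
bare circle has value~$1$, and two or more bare circles have value~$0$.
\end{itemize}
By (W) and STU, the value $W(D)$ does not depend on the cut, and it
vanishes if $D$ has an isolated chord. On one circle, $W$ is multiplicative
for~$\#$.

The next lemma is due to Kricker (\cite{Kr1}) and Vaintrob (\cite{Vai});
see also Appendix~B of~\cite{CDV}. We include a short form of the
$\mathfrak{gl}(1|1)$ argument.

\begin{lemma}\label{l:wheels}
Let $D\neq0$ be a diagram in $\A(\emptyset,\{x\})$ without struts, with $k$
legs and $v$ trivalent vertices. Then either $v>k$ and $W(\chib D)=0$, or
$D$ is, up to sign, a product of even wheels. Moreover
$$W\Bigl(\chib\prod_j\omega_{2m_j}\Bigr)=\prod_j\bigl(-2h^{2m_j}\bigr),$$
and $W$ vanishes on all diagrams with a closed component.
\end{lemma}

\begin{proof}
Each leg is adjacent to a trivalent vertex, and by AS no two legs are
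adjacent to the same one. So $v\geq k$, with equality only for products of
wheels. Odd wheels vanish by AS.

Give the basis elements $H=\frac12\mathrm{diag}(1,-1)$, $E_{12}$, $E_{21}$,
$\mathrm{id}$ of $\g$ the weights $0,1,1,2$. The bracket adds weights, and
the form pairs weight $j$ with weight $2-j$. So each of the $(3v+k)/2$
edges of $D$ contributes weight $2$, and each trivalent vertex absorbs
weight~$2$. The tensor of $D$ in $S^k\g$ therefore has weight $v+k$. The
largest weight in $S^k\g$ is $2k$, attained only by multiples
of~$\mathrm{id}^k$. Hence the tensor vanishes if $v>k$, in particular for a
closed component. For $\omega_{2m}$ it is a multiple of $\mathrm{id}^{2m}$.
Pairing every leg with $H$ shows that the coefficient is
$\str(\ad H)^{2m}=-2$. Finally, disjoint union corresponds to the product
in $S\g$, and $\mathrm{id}^k$ acts as~$1$.
\end{proof}

\section{The invariants $Z$, $\Aa$ and $\ZL$}\label{s:univ}

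Let $Z$ be the Kontsevich integral of framed tangles (\cite{LM2}), and let
$\nu$ be its value on the $0$-framed unknot. It is computed by cutting a
diagram into elementary pieces and composing their values. A crossing of
sign $\pm$ between two upward strands has the value
\begin{equation}\label{e:cross}
\tau\circ e^{\pm\gamma/2},
\end{equation}
where $\tau$ transposes the strands and $\gamma$ is a chord joining them. A
change of framing by $\pm1$ inserts $e^{\pm\Theta/2}$, where $\Theta$ is an
isolated chord.

Take a diagram of a framed link $L\cup J\subset S^3$. Let $Y$ be the set of
components of $J$, and let $B$ be the linking matrix of~$J$. In
$Z(L\cup J)$, add a copy of $\nu$ to each component of $J$, cut these
components at marked points, and apply $\sigma$ to them. Call the result
$C(L;J)\in\A(L,Y)$. Because $Z$ is group-like, it has the form
(\cite{BGRT2})
\begin{equation}\label{e:gauss}
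C(L;J)=P(L;J)\,E(B),\qquad
E(B)=\exp\Bigl(\frac12\sum_{y,y'\in Y}B_{yy'}\,{}^y\!\!\frown^{y'}\Bigr),
\end{equation}
where $P(L;J)$ has no struts. Moreover $P(\emptyset;J)$ is the exponential
of a series of connected diagrams. We abbreviate $C(\emptyset;J)$ to $C(J)$.

\emph{The \AA rhus invariant.} Suppose that $B$ is invertible and that $P$
has no struts. The \emph{formal Gaussian integral} $\int P\,E(B)\,dY$ is
the sum over all ways of gluing all $Y$-labeled legs of $P$ in pairs, where
a pair with labels $y,y'$ gives the factor $-(B^{-1})_{yy'}$. If $P$ has no
skeleton and is the exponential of a series of connected diagrams, then the
integral is the exponential of the sum of the connected gluings
(see~\cite{JMM}). Put
$$\Aa_0(L)=\int C(L;J)\,dY .$$
Multiplying by a certain series of closed diagrams, which has constant
term~$1$ and depends only on~$J$, gives an invariant $\Aa(L)$ of the framed
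link $L$ in $N=S^3_J$ (\cite{BGRT2}; for independence of the marked points
see Proposition~2.2 of~\cite{BL}). By Lemma~\ref{l:wheels} we have
$W\circ\Aa=W\circ\Aa_0$.

\emph{The LMO invariant.} The linear map $\iota_n$ sends a diagram to zero
unless it has exactly $2n$ legs of each label. In that case it sums over
all ways of gluing equally labeled legs in pairs, and replaces each circle
without vertices by~$-2n$. Let $B$ now be arbitrary, with $\sigma_+$
positive and $\sigma_-$ negative eigenvalues, and let $U_\pm$ be the unknot
with framing~$\pm1$. The degree-$n$ part $\ZL_n(S^3_J)$ of the LMO
invariant is the degree-$n$ part of
\begin{equation}\label{e:LMO}
\bigl(\iota_nC(U_+)\bigr)^{-\sigma_+}\bigl(\iota_nC(U_-)\bigr)^{-\sigma_-}
\,\iota_nC(J)
\end{equation}
(\cite{LMO}, in the form of Lemma~1.1 of~\cite{BGRT3}). Like \cite{Lie}, we
use the comparison between the two kinds of gluing.

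\begin{fact}[Proposition~1.3 of~\cite{BGRT3}]\label{f:compare}
Let $P\in\A(\emptyset,Y)$ have no struts, and let $B$ be symmetric and
invertible. Then, in degrees $\leq n$,
$$\iota_n\bigl(P\,E(B)\bigr)=\det(-B)^n\int P\,E(B)\,dY.$$
\end{fact}

In particular $\iota_nC(U_\pm)$ has constant term $(\mp1)^n$.

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:links}}\label{s:proofs}

Fix a rational homology sphere $N=S^3_J$. For null-homologous links
$L\subset N$ put
$$\delta(L)=W(\Aa(L))-\frac hz\nabla(L)=\sum_{n\geq0}\delta_n(L)\,h^n.$$
We begin with the part of the argument that is the same as in $S^3$
(\cite{LM1}, \cite{BNG}).

\begin{lemma}\label{l:skein}
The invariant $\delta$ does not depend on the framing, vanishes on trivial
links, and satisfies $\delta(L_+)-\delta(L_-)=z\,\delta(L_0)$.
\end{lemma}

\begin{proof}
The framing is irrelevant because $W$ kills isolated chords. After an
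isotopy in $N$, the links $L_\pm\cup J$ and $L_0\cup J$ have diagrams that
differ in one elementary piece. The operations defining $\Aa_0$ take place
along $J$ and do not affect this piece. By (W) we may put $\gamma=h\tau$
in~\eqref{e:cross}. Since $\tau^2=1$, we have
$\tau(e^{h\tau/2}-e^{-h\tau/2})=z$. So $W\circ\Aa$ satisfies the skein
relation, and by (A1) so does~$\delta$.

On a trivial link with $k$ components, $W\circ\Aa$ takes the value
$W(\nu^{\otimes k})$. To compute it, let $W_\lambda$ be the
$\mathfrak{gl}(\lambda)$ weight system, which smooths chords as in (W) but
gives each circle the factor~$\lambda$. On chord diagrams, $W$ is the value
of $W_\lambda/\lambda$ at $\lambda=0$. Put $u=W_\lambda(\nu)$. The
computation above, applied to the one-crossing diagrams of the unknot
in~$S^3$, gives $(e^{\lambda h/2}-e^{-\lambda h/2})u=zu^2$. Hence
$u=\lambda h/z+O(\lambda^2)$. So $W(\nu^{\otimes k})$ is $h/z$ for $k=1$
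and $0$ for $k>1$, in agreement with~(A1).
\end{proof}

The following statement takes the place of unknotting by crossing changes.

\begin{keylemma}\label{kl}
If $\delta_n$ is invariant under crossing changes of null-homologous links
in~$N$, then $\delta_n=0$.
\end{keylemma}

Its proof rests on a count of degrees.

\begin{lemma}\label{l:finite}
Let $\Sigma\subset S^3\setminus J$ be a disc with $r$ bands. In a diagram
of $\Sigma\cup J$, mark $p$ crossings between a band and a strand of~$J$.
For $S\subset\{1,\dots,p\}$, obtain $\Sigma_S$ by passing the band through
the strand at the crossings in~$S$. If $p>\max(2r,4n)$, then
$$\sum_S(-1)^{|S|}\,\delta_n(\partial\Sigma_S)=0.$$
\end{lemma}

\begin{proof}
Identify $S$ with its indicator vector in $\{0,1\}^p$. The surfaces
$\Sigma_S$ are isotopic in~$S^3$, and the vectors $\ell(c_i)$ of their
basis curves are affine functions of~$S$. By~\eqref{e:lk}, the entries of
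their Seifert matrices in $N$ are polynomials of degree $\leq2$ in~$S$. So
$\nabla(\partial\Sigma_S)$ has degree $\leq2r<p$ in $S$, and its
alternating sum is zero.

By~\eqref{e:cross}, switching a crossing changes its value only in positive
degrees. Hence the alternating sum of the series $C(\partial\Sigma_S;J)$
starts in degree $\geq p$. The factor $E(B)$ in~\eqref{e:gauss} is
invertible and independent of $S$, so the same holds for the series
$P(\partial\Sigma_S;J)$. A diagram without struts that has $v$ trivalent
vertices has at most $3v$ legs. Its degree is thus at most $2v$, and it
becomes $v/2$ when the legs are glued. So the alternating sum of the series
$\Aa_0(\partial\Sigma_S)$ starts in degree $\geq p/4>n$.
\end{proof}

\begin{proof}[Proof of Keylemma~\ref{kl}]
Let $L$ bound a surface $\Sigma$, viewed as a disc with $r$ bands. We may
assume that the disc lies in $S^3\setminus J$, and we choose the base point
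in it. Consider all embeddings $\varphi\colon\Sigma\to N$ that are the
identity on the disc. The oriented cores of the bands define an element
$$[\varphi]\in G=\pi_1(N)^r,$$
and by general position every element of $G$ arises in this way. If
$[\varphi]=[\varphi']$, then $\varphi$ and $\varphi'$ are homotopic,
because $\Sigma$ deformation retracts to a wedge of circles. Their boundary
links are then homotopic, hence related by isotopies and crossing changes.
So there is a function $f\colon G\to\Q$ with
$$f([\varphi])=\delta_n(\varphi(\partial\Sigma)).$$
If $[\varphi]=1$, the boundary is homotopic to a trivial link. Thus
$f(1)=0$ by Lemma~\ref{l:skein}.

Extend $f$ linearly to $\Q[G]$, and let $I$ be the augmentation ideal. We
claim that $f(I^p)=0$ for $p>\max(2r,4n)$. The group $G$ is generated by
the elements $s$ that have a based meridian of $J$ in one coordinate and
$1$ in the others. The elements $s-1$ generate $I$ as a left ideal, so
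$I^p$ is spanned by the products
\begin{equation}\label{e:prod}
g(s_1-1)\cdots(s_p-1)=\sum_S(-1)^{|S|}\,g\prod_{j\notin S}s_j ,
\end{equation}
with $g\in G$ and generators $s_1,\dots,s_p$. Embed $\Sigma$ in
$S^3\setminus J$ so that its bands follow the $r$ loops
$g s_1\cdots s_p$. For each factor $s_j$, one band runs out along a path,
goes once around a strand of~$J$, and returns along the path. Passing the
band through this strand deletes the factor~$s_j$. So the value of $f$
on~\eqref{e:prod} is a sum as in Lemma~\ref{l:finite}, which proves the
claim.

By the classical description of $I/I^2$ (see~\cite{Pas}),
$$I/I^2\cong G^{\rm ab}\otimes\Q\cong H_1(N;\Q)^r=0.$$
Hence $I=I^2=\dots=I^p$. So $f(g)=f(1)=0$ for all $g\in G$, and in
particular $\delta_n(L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:links}]
Suppose that $\delta_j$ vanishes on all null-homologous links for all
$j<n$. Since $h$ divides $z$, the skein relation of Lemma~\ref{l:skein}
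shows that $\delta_n$ is invariant under crossing changes. By
Keylemma~\ref{kl} it vanishes. By induction, $\delta=0$.
\end{proof}

Now let $M$ have rank~$1$. Define rational numbers $a_m$ and a series of
wheels $\alpha$ by
$$
A(h)=\frac{h^2}{z^2}\,\nabla(M)=\exp\Bigl(-2\sum_{m\geq1}a_mh^{2m}\Bigr),
\qquad \alpha=\sum_{m\geq1}a_m\omega_{2m}.
$$
For $d=1$ the next formula is that of~\cite{GH}. The device of adding a
strut to make a Gaussian non-degenerate also occurs in the proof of
Proposition~2.2 of~\cite{BL}.

\begin{lemma}\label{l:formula}
For all $n$ we have $\ZL_n(M)=d^{\,n}\,\iota_n(\exp\alpha)$.
\end{lemma}

\begin{proof}
Present $M$ as in~\eqref{e:pres} and give $K$ the label~$x$. Then
$C=C(K\cup J)$ equals $P\,E(B)$, where $P$ is the exponential of a series
of connected diagrams other than struts. So
$R=\int C\,dY\in\A(\emptyset,\{x\})$ is such an exponential as well. By
Lemma~\ref{l:wheels} there are numbers $a'_m$ with
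\begin{equation}\label{e:R}
R=\exp\Bigl(\sum_m a'_m\omega_{2m}\Bigr)
+(\mbox{diagrams with more trivalent vertices than legs}).
\end{equation}
By construction $\chib R=\nu\#\Aa_0(K)$. Apply $W$ to this equation.
Lemma~\ref{l:wheels}, Theorem~\ref{t:links} and (A2) give
$\exp(-2\sum a'_mh^{2m})=(h/z)^2\,\nabla(M)$. Thus $a'_m=a_m$.

For $q\in\Q$ put $E_q=\exp(\frac q2\,{}^x\!\!\frown^{x})$. If $q\neq0$,
then $\int CE_q\,dx\,dY=\int RE_q\,dx$, because the matrix $(q)\oplus B$ is
block diagonal. Applying Fact~\ref{f:compare} to both integrals gives
$$\iota_n(CE_q)=\det(-B)^n\,\iota_n(RE_q)\qquad\mbox{in degrees}\leq n.$$
Both sides are polynomials in $q$, since $\iota_n$ only sees diagrams with
$2n$ legs labeled~$x$. So the equation also holds for $q=0$.

A diagram with $2n$ legs and $v$ trivalent vertices is sent by $\iota_n$ to
degree~$v/2$. By~\eqref{e:R}, the part of $\iota_nC$ of degree $\leq n$ is
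therefore $\det(-B)^n\iota_n(\exp\alpha)$, which is homogeneous of
degree~$n$. So the normalizing factors in~\eqref{e:LMO} contribute only
their constant term $(-1)^{n\sigma_+}$. As $\det(-B)=(-1)^{\sigma_+}d$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The polynomial $\Delta(M)$ determines $d$ and $\nabla(M)$, hence $\ZL(M)$
by Lemma~\ref{l:formula}.

For the converse we use the weight system $w$ of the Lie algebra
$\mathfrak{so}(3)=(\R^3,\times)$ with its standard inner product (compare
Lemma~3.1 of~\cite{GH}). Placing $\xi\in\R^3$ on all legs turns
$\omega_{2m}$ into $\tr(\ad\xi)^{2m}=2(-|\xi|^2)^m$. So it turns
$\exp\alpha$ into $\sum b_n(-|\xi|^2)^n$, where $\sum b_nh^{2n}=1/A(h)$. By
Wick's formula, summing over all pairings of the legs amounts to taking the
expectation for a standard Gaussian vector~$\xi$. The expectation of
$|\xi|^{2n}$ is $(2n+1)!!$, so Lemma~\ref{l:formula} yields
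$$
\sum_{n\geq0}\frac{(-1)^n\,w(\ZL_n(M))}{(2n+1)!!}\,h^{2n}
=\sum_{n\geq0}d^{\,n}b_nh^{2n}=\frac1{A(\sqrt d\,h)}.
$$
Thus $\ZL(M)$ determines the power series $A(\sqrt d\,h)$. Since
$\nabla(M)$ is a Laurent polynomial in $t=e^h$ with value $1$ at $t=1$, the
function $A$ is meromorphic on $\mathbb C$, with poles exactly at the
non-zero integer multiples of $2\pi i$. The series $A(\sqrt d\,h)$ therefore
has radius of convergence $2\pi/\sqrt d$. This determines $d$, then $A$ and
$\nabla(M)$, and finally $\Delta(M)=d\,\nabla(M)$.
\end{proof}

\end{document}
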